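\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{obs}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\newcommand{\El}{\varepsilon_L}
\newcommand{\tr}{\triangleright}
\newcommand{\bt}{\boxtimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\C}{\mathbb{C}}

\title[Unital Globalizations]{Partial Actions of Weak Hopf Algebras: Unital Globalizations and Morita Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the minimal globalization of every partial action of a finite-dimensional weak Hopf algebra on a unital algebra has an identity element. Hence the partial and global smash products are always Morita equivalent. The action need not be symmetric, and it is enough that the coradical lie in a finite-dimensional weak Hopf subalgebra. For an arbitrary weak Hopf algebra there is always a surjective Morita context, but we show by example that a finitely generated globalization need not be unital or unique. We also show that the dilation functor of a finite-dimensional Hopf algebra is exact, and that a conjecture of Alves, Batista and Vercruysse on $H_{par}$ is true in characteristic zero and false in characteristic two.
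\end{abstract}

\maketitle

\section{Introduction}

M. Dokuchaev and R. Exel \cite{DE} proved that a partial group action with unital domains on a unital algebra $A$ is the restriction of a global action on an algebra $B$, and they related the two crossed products by a Morita context. The algebra $B$ is the sum of the translates of $A$, each of which is a unital ideal. So $B$ has an identity element when the group is finite and, more generally, exactly when finitely many translates suffice \cite{FL}.

Partial Hopf actions were introduced by S. Caenepeel and K. Janssen \cite{CJ}, and their globalizations by M. Alves and E. Batista \cite{AB}. F. Castro, A. Paques, G. Quadros and A. Sant'Ana \cite{CPQS} carried the theory over to a weak Hopf algebra $H$. Their Theorem 7.6 gives a surjective Morita context between $A\underline{\#}H$ and $B\#H$ if the antipode is invertible and $A$ is a two-sided ideal of $B$. It gives a Morita equivalence if, in addition, $B$ has an identity element. This last hypothesis is hard to check, because the translates $h\tr A$ need not be ideals. Later, M. Alves and T. Ferrazza \cite{AF} studied Morita theory for partial Hopf actions on nonunital algebras. The closest result we know is due to E. Batista, W. Hautekiet and J. Vercruysse \cite{BHV}. For \emph{pointed} Hopf algebras with finitely many grouplike elements they identify the dilation of a partial module with a Hom-object. For finite-dimensional pointed $H$ they deduce a Morita equivalence between $H_{par}$ and a global smash product.

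Our main goal is to remove all three hypotheses when $H$ is finite-dimensional. More generally, we work under the following condition, which also covers the pointed case above:
\begin{itemize}
\item[(F)] the coradical of $H$ lies in a finite-dimensional weak Hopf subalgebra.
\end{itemize}
We prove that \emph{under {\rm(F)} the minimal globalization $B$ of any partial $H$-module algebra $A$ is unital, and $A\underline{\#}H$ is Morita equivalent to $B\#H$} (see Theorems \ref{main} and \ref{moritateo}). Nothing is assumed about the algebra $A$, the field, or the symmetry of the action. We also describe $B$ by linear equations and prove its uniqueness. The key step is a theorem on stable ideals of arbitrary module algebras (see Section \ref{stable}).

Our second goal is to see what remains true without (F). The surjective Morita context survives with no hypothesis at all (see Section \ref{morita}). One might expect, as for groups, that $B$ is unital whenever finitely many translates of $A$ span it. We disprove this for the coordinate algebra of $SL_2(\C)$ (see Section \ref{infinite}).

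Finally we turn to partial modules (see Section \ref{parmod}). The main theorem implies that the dilation functor of \cite{ABV2} is exact under (F). By a separate argument we settle the conjecture, stated in \cite[Section 2]{ABV2}, that $H_{par}$ is finite-dimensional and semisimple for every semisimple Hopf algebra $H$.

Section \ref{prelim} collects the background. We work over a field $\Bbbk$, we write $\otimes$ for $\otimes_\Bbbk$, and we use Sweedler's notation. Results of \cite{CPQS} are numbered as in the arXiv version.

\section{Partial actions of weak Hopf algebras}\label{prelim}

\subsection{Weak Hopf algebras}

Let $H$ be a weak Hopf algebra. The following facts are in \cite{BNS} and \cite[Section 2.1]{CPQS}. The maps $\El(h)=h_1S(h_2)$ and $\varepsilon_R(h)=S(h_1)h_2$ have as images two commuting finite-dimensional separable subalgebras $H_L$ and $H_R$, and $\Delta(1_H)=1_1\otimes 1_2\in H_R\otimes H_L$. The antipode is an anti-homomorphism of algebras and of coalgebras. It maps $H_R$ bijectively onto $H_L$, and it is bijective if $\dim H<\infty$. For $h\in H$, $z\in H_L$ and $w\in H_R$,
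\begin{align}
\Delta(zh)&=zh_1\otimes h_2, & \Delta(wh)&=h_1\otimes wh_2,\label{w1}\\
h_1\otimes\El(h_2)&=1_1h\otimes 1_2, & \El(h_1)\otimes h_2&=S(1_1)\otimes 1_2h,\label{w2}\\
1_1w\otimes 1_2&=1_1\otimes 1_2S(w), & S(1_1)1_2&=1_H.\label{w3}
\end{align}
By \eqref{w1}, $H_LH_R$ is a subcoalgebra, $\El(zh)=z\El(h)$ and $\El(wh)=\El(h)S(w)$. A \emph{weak Hopf subalgebra} is an $S$-stable subalgebra and subcoalgebra containing $1_H$.

An \emph{$H$-module algebra} is an algebra, possibly without identity, which is a left $H$-module with $h\tr bc=(h_1\tr b)(h_2\tr c)$. Expanding with \eqref{w1} and \eqref{w2}, as in \cite[Lemmas 2.18 and 2.20]{CPQS}, gives
\begin{gather}
z\tr bc=(z\tr b)c,\qquad w\tr bc=b(w\tr c),\label{g1}\\
(h\tr b)c=h_1\tr\big(b(S(h_2)\tr c)\big),\label{g2}\\
b(h\tr c)=h_2\tr\big((S^{-1}(h_1)\tr b)c\big)\quad\text{if $S$ is bijective.}\label{g3}
\end{gather}
If $E$ is a unital $H$-module algebra, then $h\tr 1_E=\El(h)\tr 1_E$ \cite[Lemma 2.12]{CPQS}. So $R=H\tr 1_E$ is the image of the algebra map $H_L\to E$, $z\mapsto z\tr1_E$. It is therefore a finite-dimensional semisimple $H$-stable subalgebra, and \eqref{g1} gives
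\begin{equation}\label{g4}
zw\tr b=(z\tr 1_E)\,b\,(S(w)\tr 1_E).
\end{equation}
In particular, every $H$-submodule of $E$ is an $R$-subbimodule.

\subsection{Partial actions}

A \emph{partial $H$-module algebra} is a unital algebra $A$ with a linear map $h\otimes a\mapsto h\cdot a$ such that
$$1_H\cdot a=a,\qquad h\cdot ab=(h_1\cdot a)(h_2\cdot b),\qquad h\cdot(k\cdot a)=(h_1\cdot 1_A)(h_2k\cdot a).$$
It is \emph{symmetric} if also $h\cdot(k\cdot a)=(h_1k\cdot a)(h_2\cdot 1_A)$. Put $\iota(z)=z\cdot 1_A$ for $z\in H_L$.

\begin{lema}\label{iota}
For $z\in H_L$ and $w\in H_R$ we have $zh\cdot a=\iota(z)(h\cdot a)$ and $wh\cdot a=(h\cdot a)\iota(S(w))$. In particular, $\iota$ is an algebra map.
\end{lema}

\begin{proof}
By \cite[Lemma 2.17]{CPQS}, $(h\cdot a)(k\cdot b)=(1_1h\cdot a)(1_2k\cdot b)$. Together with \eqref{w3} this gives $(wh\cdot a)(k\cdot b)=(h\cdot a)(S(w)k\cdot b)$. Taking $(k,b)=(1_H,1_A)$ proves the second formula. Then taking $(h,a)=(1_H,1_A)$ proves the first.
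\end{proof}

A \emph{globalization} of $A$ is an $H$-module algebra $B'$ with an injective multiplicative linear map $\theta\colon A\to B'$ such that $\theta(A)$ is a right ideal, $\theta(h\cdot a)=\theta(1_A)(h\tr\theta(a))$ and $B'=H\tr\theta(A)$. It is \emph{minimal} if $\theta(1_A)M\neq0$ for every nonzero $H$-submodule $M$ of $B'$.

The convolution algebra $\Hom(H,A)$ is an $H$-module algebra via $(h\tr f)(k)=f(kh)$. Let $\varphi(a)(h)=h\cdot a$ and $B=H\tr\varphi(A)$. By \cite[Section 5]{CPQS}, $(B,\varphi)$ is a minimal globalization, called the \emph{standard} one. Every globalization admits a surjective map of $H$-module algebras $\Phi\colon B'\to B$ with $\Phi\theta=\varphi$, and $B'$ is minimal if and only if $\Phi$ is bijective.

\section{Stable ideals of module algebras}\label{stable}

In this section $H$ is finite-dimensional, $E$ is a unital $H$-module algebra and $R=H\tr 1_E$. We show that if an ideal of $E$ is comaximal with a stable ideal, then so is the largest stable ideal inside it. This is a property of going-up type, in the sense of \cite{MS}. The proof counts multiplicities with Frobenius--Perron weights. Related counts appear in \cite{EO1} and \cite{Sk}, for finite module categories and for semilocal algebras. Since $E$ is arbitrary here, we count only what is visible in a finite-dimensional subspace of a module.

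In this section a \emph{comodule} is a finite-dimensional space $V$ with a coassociative map $v\mapsto v_0\otimes v_1\in V\otimes H$. We do not require the counit axiom. Thus $V\otimes W$ is a comodule via $v\otimes v'\mapsto v_0\otimes v'_0\otimes v_1v'_1$. For a left $E$-module $Y$, the formula
$$b(y\otimes v)=(v_1\tr b)y\otimes v_0$$
is an associative action of $E$ on $Y\otimes V$, in which $1_E$ acts as a projection. Its image
$$Y\bt V=1_E(Y\otimes V)$$
is an $E$-module. It is a natural direct summand of $Y\otimes V$, so it is exact in both variables. The actions on $(Y\otimes V)\otimes W$ and $Y\otimes(V\otimes W)$ coincide, and $E$ annihilates the kernel of $1_E$. Hence
\begin{equation}\label{assoc}
(Y\bt V)\bt W=Y\bt(V\otimes W).
\end{equation}
All of this applies with $R$ in place of $E$.

For a comodule $U$ let $\tau(U)=\{v\in U\mid v_0\otimes v_1\in U\otimes H_LH_R\}$. It is a subcomodule, because $H_LH_R$ is a subcoalgebra.

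\begin{lema}\label{big}
For every finite-dimensional $R$-module $M$ and every comodule $V$,
$$\dim\big(M\bt\tau(V\otimes H)\big)\geq\dim(M\bt V).$$
\end{lema}

\begin{proof}
For $v\in V$ put $j(v)=v_0\otimes S(v_1)$. The coaction sends $j(v)$ to
$$v_0\otimes S(v_3)\otimes v_1S(v_2)=v_0\otimes S(v_2)\otimes\El(v_1),$$
so $j(v)\in\tau(V\otimes H)$. Moreover,
$$1_E(m\otimes j(v))=(v_1\tr 1_E)m\otimes v_0\otimes S(v_2),$$
and $\id\otimes\id\otimes\varepsilon$ maps this element to $1_E(m\otimes v)$. The latter elements span $M\bt V$.
\end{proof}

\begin{lema}\label{weight}
Let $N$ be a simple $R$-module. There are real numbers $\lambda,c>0$ and an additive function $d\geq0$ on finite-dimensional $R$-modules such that $d(N)>0$ and, for all $M$ and $V$,
\begin{itemize}
\item[(i)] $d(M\bt H)=\lambda\, d(M)$,
\item[(ii)] $d(M\bt\tau(V\otimes H))\geq c\,d(M\bt V)$.
\end{itemize}
\end{lema}

\begin{proof}
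By \eqref{g2}, the left annihilator of a stable ideal is stable. As $R$ is semisimple, it is a direct product of minimal stable ideals. Let $Rp$ be the factor that acts nontrivially on $N$, where $p$ is a central idempotent. Both $Rp$ and $R(1_E-p)$ are stable, so $p(M\bt V)=(pM)\bt V$.

Let $N_1,\dots,N_s$ be the simple $Rp$-modules. The annihilator of $N_i\bt H$ in $R$ is $\{r\mid (H\tr r)N_i=0\}$. This is a stable ideal that does not contain $p$, so it meets $Rp$ trivially. Hence $N_i\bt H$ is a faithful $Rp$-module, and all the multiplicities $m_{ij}=[N_i\bt H:N_j]$ are positive. By Perron's theorem there are $\lambda>0$ and $d_1,\dots,d_s>0$ with $\sum_jm_{ij}d_j=\lambda d_i$. The function $d(M)=\sum_j[M:N_j]d_j$ satisfies (i).

After rescaling $d$, there is $c>0$ with $c\dim pM\leq d(M)\leq\dim pM$ for all $M$. Now (ii) follows from Lemma \ref{big} applied to $pM$.
\end{proof}

\begin{prop}\label{key}
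Let $I$ be an $H$-stable ideal of $E$, and let $X$ be a left $E$-module annihilated by some $x\in 1_E+I$. Then $y\in Iy$ for every comodule $V$ and every $y\in X\bt V$.
\end{prop}

\begin{proof}
Suppose that $y\notin Iy$. Choose a finite-dimensional $R$-submodule $X_0\subseteq X$ with $y\in X_0\bt V$. The $R$-module
$$\big(Ey\cap(X_0\bt V)\big)\big/\big(Iy\cap(X_0\bt V)\big)$$
is nonzero. Choose $d,\lambda,c$ as in Lemma \ref{weight}, with $d$ positive on this module.

For a comodule $U$ write $Y=X\bt U$ and $Z=X_0\bt U$. Given a chain of $E$-submodules $0=Y^0\subseteq\dots\subseteq Y^m=Y$, call an index $i$ \emph{null} if $IY^i\subseteq Y^{i-1}$. Define the \emph{weight} of the chain to be
$$\sum_{i\text{ null}}d\big((Y^i\cap Z)/(Y^{i-1}\cap Z)\big),$$
and let $\mu(U)$ be the supremum of the weights of all chains. Additivity of $d$ gives
\begin{equation}\label{bound}
\mu(U)\leq d(X_0\bt U).
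\end{equation}
The chain $0\subseteq Iy\subseteq Ey\subseteq X\bt V$ shows that $\mu(V)>0$.

\smallskip
\textbf{Step 1}: $\mu(U\otimes H)\geq\lambda\,\mu(U)$.

Apply $-\bt H$ to a chain in $Y$. By \eqref{assoc} we get a chain in $X\bt(U\otimes H)$, and $Z\bt H=X_0\bt(U\otimes H)$. Null indices remain null because $I$ is stable. The functor is exact, so it preserves intersections and quotients. By Lemma \ref{weight}(i), the contribution of each null index is multiplied by $\lambda$.

\smallskip
\textbf{Step 2}: $\mu(U/\tau(U))\geq\mu(U)$.

By \eqref{g4}, $H_LH_R\tr x\subseteq RxR$, which annihilates $X$. So $x$ annihilates $K=X\bt\tau(U)$. Denote images in $Y/K=X\bt(U/\tau(U))$ by bars. Then $\overline Z=X_0\bt(U/\tau(U))$, and null indices remain null for the chain $(\overline{Y^i})$. It suffices to show that, for null $i$, the natural map
$$(Y^i\cap Z)/(Y^{i-1}\cap Z)\longrightarrow(\overline{Y^i}\cap\overline Z)/(\overline{Y^{i-1}}\cap\overline Z)$$
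is injective. Let $y'\in Y^i\cap(Y^{i-1}+K)$. Then $xy'\in Y^{i-1}$ because $xK=0$, and $(1_E-x)y'\in IY^i\subseteq Y^{i-1}$. Hence $y'\in Y^{i-1}$.

\smallskip
\textbf{Step 3}: the contradiction.

Put $V_0=V$ and $V_{n+1}=(V_n\otimes H)/\tau(V_n\otimes H)$. Steps 1 and 2 give $\mu(V_n)\geq\lambda^n\mu(V)$. On the other hand, Lemma \ref{weight} gives
$$d(X_0\bt V_{n+1})=\lambda\,d(X_0\bt V_n)-d\big(X_0\bt\tau(V_n\otimes H)\big)\leq(\lambda-c)\,d(X_0\bt V_n).$$
Since $d(X_0\bt V)>0$, the case $n=0$ shows that $\lambda-c\geq0$. By \eqref{bound},
$$0<\mu(V)\leq(1-c/\lambda)^n\,d(X_0\bt V)$$
for all $n$, which is impossible.
\end{proof}

\begin{teo}\label{comax}
Let $H$ be a finite-dimensional weak Hopf algebra and $E$ a unital $H$-module algebra. Let $I$ be an $H$-stable ideal and $\mathfrak a$ any ideal with $\mathfrak a+I=E$. Then there is $g\in 1_E+I$ such that $H\tr g\subseteq\mathfrak a$.
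\end{teo}

\begin{proof}
The module $X=E/\mathfrak a$ is annihilated by an element of $1_E+I$. Let $h^1,\dots,h^n$ be a basis of $H$, and put $v=(h^1,\dots,h^n)\in H^n$ and $y=1_E(\overline{1_E}\otimes v)$. By Proposition \ref{key}, $y=by$ for some $b\in I$. So $g=1_E-b$ annihilates $\overline{1_E}\otimes v$, that is, $\overline{h^i_2\tr g}\otimes h^i_1=0$ for all $i$. Applying $\varepsilon$ to the second factor gives $h^i\tr g\in\mathfrak a$.
\end{proof}

\section{Unital globalizations}\label{glob}

In this section $H$ is again an arbitrary weak Hopf algebra, $A$ is a partial $H$-module algebra and $(B,\varphi)$ is its standard globalization. To use Theorem \ref{comax} we first embed $B$ as an ideal in a unital module algebra. Put
$$e=\varphi(1_A),\qquad u(h)=\El(h)\cdot 1_A,\qquad E=B+H\tr u.$$

\begin{lema}\label{E}
$E$ is an $H$-module algebra with identity $u$, and $B$ is an ideal of $E$. The evaluation $f\mapsto f(1_H)$ is a unital algebra map $E\to A$.
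\end{lema}

\begin{proof}
Let $\mathcal E$ be the space of all $f\in\Hom(H,A)$ such that
$$f(zh)=\iota(z)f(h),\qquad f(wh)=f(h)\iota(S(w))\qquad(z\in H_L,\ w\in H_R).$$
It is $H$-stable, and it is a subalgebra by \eqref{w1}. By Lemma \ref{iota} it contains $\varphi(A)$ and $u=\iota\El$. For $f,f'\in\mathcal E$, \eqref{w2} and \eqref{w3} give
\begin{align*}
(u*f)(h)&=\iota(S(1_1))f(1_2h)=f(h),\\
(f*u)(h)&=f(1_1h)\iota(1_2)=f(h)\iota(S(1_1)1_2)=f(h),\\
(f*f')(1_H)&=f(1_H)\iota(S(1_1)1_2)f'(1_H)=f(1_H)f'(1_H).
\end{align*}
So $\mathcal E$ is an $H$-module algebra with identity $u$, and evaluation is an algebra map on it. By \eqref{g4}, $B$ is a bimodule over the subalgebra $H\tr u$, and the lemma follows.
\end{proof}

Now consider the space
$$\mathcal M=\{f\in\Hom(H,A)\mid k\cdot f(h)=(k_1\cdot 1_A)f(k_2h)\text{ for all }h,k\in H\}.$$
Its defining condition says that $e*(h\tr f)=\varphi(f(h))$ for all $h$.

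\begin{lema}\label{M}
We have $E\subseteq\mathcal M$. For $f\in\mathcal M$ we have $u*f=f$ and
\begin{equation}\label{prod}
(h\tr\varphi(a))*f=h_1\tr\varphi\big(a\,f(S(h_2))\big).
\end{equation}
Moreover, $B$ is unital if and only if $u\in B$, and in that case $B=\mathcal M$.
\end{lema}

\begin{proof}
The space $\mathcal M$ is $H$-stable and contains $\varphi(A)$, so it contains $B$. Given $h$, write $\El(h)=S(w)$ with $w\in H_R$. By \eqref{g4}, \eqref{g1} and Lemma \ref{iota},
$$e*(h\tr u)=w\tr e=e*(w\tr e)=\varphi(w\cdot 1_A)=\varphi(u(h)).$$
Hence $u\in\mathcal M$, and so $E\subseteq\mathcal M$.

For $f\in\mathcal M$ we have $(u*f)(h)=(1_1\cdot 1_A)f(1_2h)=1_H\cdot f(h)=f(h)$. Also $\varphi(a)*(k\tr f)=\varphi(a)*e*(k\tr f)=\varphi(af(k))$, which gives \eqref{prod} by \eqref{g2}. In particular $B*\mathcal M\subseteq B$. So if $u\in B$, then $B$ is unital and equals $\mathcal M$.

Conversely, let $b$ be an identity of $B$ and put $f=u-b$. Then $f*B=0$, so $(h\tr f)*e=0$ by \eqref{g2}. Evaluating at $1_H$ gives $f(h)=0$. Thus $u=b\in B$.
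\end{proof}

\begin{prop}\label{unit}
If $H$ satisfies {\rm(F)}, then $u\in B$.
\end{prop}

\begin{proof}
Let $H'$ be a finite-dimensional weak Hopf subalgebra containing the coradical $H_0$, and regard $E$ as an $H'$-module algebra. The ideal $\mathfrak a=\{f\in E\mid f(1_H)=0\}$ contains $u-e$, so $\mathfrak a+B=E$. Theorem \ref{comax} gives $g\in u+B$ with $H'\tr g\subseteq\mathfrak a$, which means that $g(H')=0$. If $H'=H$, then $g=0$ and we are done.

In general, let $H_0\subseteq H_1\subseteq\cdots$ be the coradical filtration. Since $g(H_0)=0$ and $\Delta(H_m)\subseteq\sum_iH_i\otimes H_{m-i}$, the convolution power $g^r$ vanishes on $H_m$ for $r>m$. Write $u-g=\sum_ih^i\tr\varphi(a_i)$. By \eqref{prod}, the product $(u-g)*g^r$ involves only the values of $g^r$ on a fixed finite-dimensional subspace of $H$. So it is zero for large $r$, and then $g^r=g^{r+1}=g^{r+2}=\cdots$. Therefore $g^r$ vanishes on every $H_m$, that is, $g^r=0$. Since $g^r\in u+B$, we get $u\in B$.
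\end{proof}

We can now state the main result.

\begin{teo}\label{main}
Let $H$ be a weak Hopf algebra satisfying {\rm(F)}, for instance a finite-dimensional one, and let $A$ be any partial $H$-module algebra.
\begin{itemize}
\item[(i)] The standard globalization $B$ has the identity element $h\mapsto\El(h)\cdot 1_A$, and
$$B=\{f\in\Hom(H,A)\mid k\cdot f(h)=(k_1\cdot 1_A)f(k_2h)\text{ for all }h,k\in H\}.$$
\item[(ii)] A globalization of $A$ is unital if and only if it is minimal. So $A$ has exactly one unital globalization, up to equivalence.
\item[(iii)] If $S$ is bijective, every globalization $(B',\theta)$ in which $\theta(A)$ is a two-sided ideal is unital and minimal.
\end{itemize}
\end{teo}

\begin{proof}
Part (i) follows from Proposition \ref{unit} and Lemma \ref{M}. It shows that minimal globalizations are unital.

Let $(B',\theta)$ be any globalization and let $N=\ker\Phi$, a stable ideal. Then $\theta(A)N\subseteq\theta(A)\cap N=0$, so $B'N=0$ by \eqref{g2}. If $B'$ has a left identity, it follows that $N=0$. This proves (ii).

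In (iii) we also have $N\theta(A)=0$, so $NB'=0$ by \eqref{g3}. Choose $u'\in B'$ with $\Phi(u')=u$. For $b,c\in B'$ we have $u'b-b\in N$, and hence $u'bc=bc$. The products $bc$ span $B'$, because $h\tr\theta(a)=(h_1\tr\theta(a))(h_2\tr\theta(1_A))$. So $u'$ is a left identity and $N=0$.
\end{proof}

\begin{obs}
Part (iii) fails for right ideals. Sweedler's four-dimensional Hopf algebra has a nonminimal, nonunital globalization \cite[Section 2.2]{AB}.
\end{obs}

\section{Morita equivalence}\label{morita}

In this section $(B,\theta)$ is any globalization of $A$. Recall from \cite[Section 6]{CPQS} that $A\#H=A\otimes_{H_L}H$, where $a\triangleleft S(w)=w\cdot a$ for $w\in H_R$, and that the product is $(a\#h)(b\#k)=a(h_1\cdot b)\#h_2k$. The partial smash product is $A\underline{\#}H=(A\#H)(1_A\#1_H)$. The algebra $T=B\#H$ is defined in the same way. The map
$$\Psi\colon A\#H\to T,\qquad a\#h\mapsto\theta(a)\#h,$$
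is injective and multiplicative \cite[Proposition 7.3]{CPQS}. Put $q=\theta(1_A)\#1_H$.

The second computation in the next proof comes from \cite[Theorem 7.6]{CPQS}. Taking the corner bimodules $qT$ and $Tq$ makes the hypotheses of that theorem unnecessary.

\begin{prop}\label{corner}
The element $q$ is an idempotent, $qTq=\Psi(A\underline{\#}H)$ and $TqT=T$.
\end{prop}

\begin{proof}
By \eqref{w3}, $(1_1\tr b)\#1_2h=b\#S(1_1)1_2h=b\#h$. So \eqref{g1} gives
$$q(b\#h)=\big(1_1\tr\theta(1_A)b\big)\#1_2h=\theta(1_A)b\#h.$$
Hence $q^2=q$, $qT=\Psi(A\#H)$ and $qTq=\Psi(A\underline{\#}H)$. Next, by \eqref{w2},
\begin{align*}
\big((h_1\tr\theta(a))\#h_2\big)\big(\theta(1_A)\#S(h_3)k\big)&=(h_1\tr\theta(a))\#\El(h_2)k\\
&=(1_1h\tr\theta(a))\#1_2k=(h\tr\theta(a))\#k.
\end{align*}
The left side lies in $T(qT)$, and the elements on the right span $T$.
\end{proof}

\begin{teo}\label{moritateo}
Let $H$ be a weak Hopf algebra, $A$ a partial $H$-module algebra and $(B,\theta)$ a globalization of $A$.
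\begin{itemize}
\item[(i)] The bimodules $qT$ and $Tq$, with the multiplication of $T$, form a Morita context between $A\underline{\#}H$ and $B\#H$ in which both maps are surjective.
\item[(ii)] If $H$ satisfies {\rm(F)} and $B$ is minimal, then $A\underline{\#}H$ and $B\#H$ are Morita equivalent unital algebras. Minimality is automatic if $S$ is bijective and $\theta(A)$ is an ideal.
\end{itemize}
\end{teo}

\begin{proof}
Part (i) restates Proposition \ref{corner}. In (ii), $B$ is unital by Theorem \ref{main}. So $T$ is unital, $q$ is a full idempotent of $T$, and Morita's theorem applies.
\end{proof}

Part (i) also says that the two smash products are always Morita equivalent in the weaker sense used for idempotent rings \cite{GS}.

\section{Beyond condition (F)}\label{infinite}

We first note that (F) is necessary for cosemisimple Hopf algebras.

\begin{prop}
A cosemisimple Hopf algebra $H$ is finite-dimensional if and only if all its partial actions have unital minimal globalizations.
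\end{prop}

\begin{proof}
One direction is Theorem \ref{main}. For the other, let $\lambda\in H^*$ be the normalized integral. Since $\lambda(h_1)h_2=\lambda(h)1_H$, the rule $h\cdot1=\lambda(h)$ is a partial action on $\Bbbk$. Its standard globalization consists of the functionals $k\mapsto\lambda(kh)$, and each of them vanishes on all but finitely many simple subcoalgebras. If it is unital, it contains $u=\varepsilon$ by Lemma \ref{M}. So there are only finitely many simple subcoalgebras.
\end{proof}

We do not know whether (F) can be weakened, in general, to the finite-dimensionality of the coradical. The next theorem shows that it cannot be replaced by the finiteness condition on the action that works for groups.

\begin{teo}\label{counter}
Let $H$ be the coordinate algebra of $SL_2(\C)$, and let $C$ be the coefficient coalgebra of its two-dimensional simple comodule $V_1$. There is a symmetric partial $H$-module algebra $A$ such that
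\begin{itemize}
\item[(i)] its standard globalization $B$ equals $C\tr\varphi(A)$, where $\dim C=4$,
\item[(ii)] $B$ is not unital,
\item[(iii)] $A$ has a nonminimal globalization in which it is a two-sided ideal.
\end{itemize}
\end{teo}

\begin{proof}
Comodules are now counital. We use Turaev's universal property, in the form of \cite[Theorem 2.1]{EO2}. Let $F$ be an object of a $\C$-linear abelian monoidal category. Suppose that $\eta\colon\mathbf 1\to F\otimes F$ and $\kappa\colon F\otimes F\to\mathbf 1$ satisfy the two zigzag identities and $\kappa\eta=-2$. Then there is a tensor functor $\Gamma$ on finite-dimensional $H$-comodules with $\Gamma(V_1)=F$.

\smallskip
\textbf{Step 1}: a tensor functor to bimodules.

Let $\Lambda$ be the algebra with basis $p_0,p_1,p_2,a,b,ab,ba$, where the $p_i$ are orthogonal idempotents with sum $1$, and $a=p_1ap_2$, $b=p_2bp_1$, $aba=bab=0$. The idempotent $p_0$ is central. Let $t\in\Lambda^*$ be $1$ on $ab$ and $ba$, and $0$ on the other basis elements. The bimodule $F_0=(\Lambda p_1\otimes p_0\Lambda)\oplus(\Lambda p_0\otimes p_1\Lambda)$ satisfies
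$$F_0\otimes_\Lambda F_0=(\Lambda p_1\otimes p_1\Lambda)\oplus p_1\Lambda p_1,$$
where $\Lambda$ acts on the last summand through $\Lambda\to\C p_0$. Define bimodule maps by
$$\eta_0(1)=(p_1\otimes ab+b\otimes a+ab\otimes p_1,\ p_1),\qquad\kappa_0(x\otimes y,\ r)=xy+t(r)p_0.$$
The bases $(p_1,b,ab)$ of $\Lambda p_1$ and $(ab,a,p_1)$ of $p_1\Lambda$ are dual under $(x,y)\mapsto t(yx)$, so the zigzag identities hold. Also $\kappa_0\eta_0$ is the central nilpotent element $\zeta=2ab+ba$.

On the bimodule $\Lambda^2$, with basis $v_1,v_2$, put
$$G=\begin{pmatrix}(4+\zeta)^{-1}&1\\0&1\end{pmatrix},\qquad\kappa_1(v_i\otimes v_j)=G_{ij},\qquad\eta_1(1)=\sum_{i,j}(G^{-1})_{ij}v_i\otimes v_j.$$
The zigzag identities hold and $\kappa_1\eta_1=-2-\zeta$. So $F=F_0\oplus\Lambda^2$ yields a tensor functor $\Gamma$ to $\Lambda$-bimodules. Since $H$ is cosemisimple, $\Gamma$ extends to all comodules by direct sums.

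Each $\Gamma(V)$ is a summand of a direct sum of tensor powers of $F$. Hence $p_0\Gamma(V)$ is a direct sum of copies of $p_0\Lambda$ and $p_1\Lambda$, and $\Gamma(V)p_0$ is a direct sum of copies of $\Lambda p_0$ and $\Lambda p_1$. Both types occur when $V=V_1$.

\smallskip
\textbf{Step 2}: the action.

Let $P=\Gamma(H)$, regarded as a right $\Lambda$-module, and let $E=\End_\Lambda(P)$. For finite-dimensional $V$, the map $h\otimes v\mapsto hv_1\otimes v_0$ identifies $H\otimes V$ with a direct sum of copies of $H$. This gives isomorphisms $P\otimes_\Lambda\Gamma(V)\cong P\otimes V$, which are natural in $V$ and compatible with tensor products. Transporting $f\otimes\id$ along them gives algebra maps $\rho_V\colon E\to E\otimes\End(V)$. By naturality there is a unique linear map $h\otimes f\mapsto h\tr f$ with
$$\rho_V(f)(y\otimes v)=(v_1\tr f)(y)\otimes v_0.$$
Multiplicativity of $\rho_V$ gives $h\tr ff'=(h_1\tr f)(h_2\tr f')$. Compatibility with tensor products and commutativity of $H$ show that $\tr$ is an action. So $E$ is an $H$-module algebra.

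Let $e\in E$ be multiplication by $p_0$, a central idempotent. The ideal $A=eE$ carries the symmetric partial action $h\cdot f=e(h\tr f)$, and $B'=H\tr A$ is a globalization in which $A$ is an ideal.

\smallskip
\textbf{Step 3}: proof of (i).

The module $P$ has countable dimension and contains $\Gamma(\C)=\Lambda$ as a direct summand. From $P\otimes_\Lambda F\cong P^2$ we get $(Pp_0)^2\oplus Pp_1\cong(Pp_0)^2$, so $Pp_0$ is infinite-dimensional.

Let $C_V$ be the coefficient coalgebra of $V$. By \eqref{g2} and \eqref{g3}, $C_V\tr A$ is an ideal of $E$, and it is generated by the entries of the idempotent matrix $\rho_V(e)$. So it consists of the endomorphisms that factor through a finite direct sum of copies of the image $Q_V\cong Pp_0\otimes p_0\Gamma(V)$ of $\rho_V(e)$. By Step 1, $Q_V$ is a countable direct sum of copies of $p_0\Lambda$ and $p_1\Lambda$, and both occur infinitely often in $Q_{V_1}$. Hence $B'=C\tr A$, which implies (i). We also see that $B'$ consists of the endomorphisms that factor through countable direct sums of copies of $p_0\Lambda$ and $p_1\Lambda$.

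\smallskip
\textbf{Step 4}: proof of (ii) and (iii).

The kernel of $\Phi\colon B'\to B$ is $N=\{f\in B'\mid e(H\tr f)=0\}$. The condition says that $f\otimes\id$ vanishes on $P\otimes_\Lambda\Gamma(V)p_0$ for all $V$. By Step 1,
$$N=\{f\in B'\mid f(Pp_0+Pp_1)=0\}.$$
For $r\in\Lambda$, let $\ell_r\in E$ be left multiplication by $r$ on the summand $\Lambda$ of $P$, and zero on a fixed complement. Both $\ell_b$ and $\ell_{ba}$ factor through $p_1\Lambda$, so they lie in $B'$. Since $ba\Lambda(p_0+p_1)=0$, we have $0\neq\ell_{ba}\in N$. This proves (iii).

If $B$ were unital, there would be $f\in B'$ with $f\ell_b-\ell_b\in N$. Evaluating at $p_1$ gives $f(b)=b$. But $f(P)\subseteq P(p_0+p_1)\Lambda$ by Step 3, so $f(p_2)\in Pa$. Then $b=f(p_2)b\in Pab$, which is false because $b\notin\Lambda ab$. This proves (ii).
\end{proof}

\section{Partial modules}\label{parmod}

In this section $H$ is a Hopf algebra with bijective antipode. We recall some facts from \cite{ABV1,ABV2}. Partial $H$-modules are the modules over an algebra $H_{par}$ generated by symbols $[h]$. They form a monoidal category whose algebras are the symmetric partial $H$-module algebras. The unit object is the subalgebra $A_{par}$ generated by the elements $\varepsilon_h=[h_1][S(h_2)]$. The \emph{standard dilation} of a partial module $M$ is $\overline M=H\tr\varphi(M)\subseteq\Hom(H,M)$, where $\varphi(m)(h)=[h]m$.

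Conditions equivalent to the exactness of $M\mapsto\overline M$ are listed in \cite[Proposition 5.2]{ABV2}. They all hold under (F). The pointed case of the following description should be compared with \cite{BHV}.

\begin{coro}
If $H$ satisfies {\rm(F)}, then
$$\overline M=\{f\in\Hom(H,M)\mid [k]f(h)=\varepsilon_{k_1}f(k_2h)\text{ for all }h,k\in H\},$$
and the dilation functor is exact.
\end{coro}

\begin{proof}
The square-zero extension $A=A_{par}\oplus M$ is a partial module algebra with $k\cdot 1_A=\varepsilon_k$, and its standard globalization is $\overline{A_{par}}\oplus\overline M$. The formula is the $M$-component of Theorem \ref{main}(i). It shows that the functor is left exact, and the functor preserves surjections by its definition.
\end{proof}

For a finite group, the translates of a central idempotent generate a finite Boolean algebra. The next result is the analogue for semisimple Hopf algebras, and it does not depend on the previous sections. Its first step uses Regev's method \cite{Re} of comparing $m!$ with an exponential.

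\begin{prop}\label{orbit}
Let $H$ be a semisimple Hopf algebra in characteristic zero. Let $D$ be a unital $H$-module algebra generated by $H\tr e$, where $e$ is a central idempotent. Then $D$ is finite-dimensional and semisimple.
\end{prop}

\begin{proof}
We may assume that $\Bbbk$ is algebraically closed. Put $n=\dim H$.

\smallskip
\textbf{Step 1}: $D$ satisfies a polynomial identity.

The space $H$ is a Yetter--Drinfeld module under left multiplication and the coaction $h\mapsto h_1S(h_3)\otimes h_2$. So is its tensor algebra $\mathcal T$. Let $\pi\colon\mathcal T\to D$ be the $H$-linear algebra surjection with $\pi(h)=h\tr e$. Since $e$ is central,
$$(h\tr e)b=h_1\tr\big((S(h_2)\tr b)e\big)=(h_1S(h_3)\tr b)(h_2\tr e).$$
By multiplicativity, $\pi(t)\pi(t')=\pi(t_{-1}\tr t')\pi(t_0)$ for all $t,t'\in\mathcal T$.

Let $\mathcal A\subseteq\End(\mathcal T)$ be the algebra generated by the actions of $H$ and $H^*$. It is a quotient of the Drinfeld double, so $\dim\mathcal A\leq n^2$. By interchanging adjacent factors repeatedly, we find for each $\sigma\in S_m$ a tensor $\sum\gamma_1\otimes\dots\otimes\gamma_m\in\mathcal A^{\otimes m}$ such that
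$$\pi(t_{\sigma(1)})\cdots\pi(t_{\sigma(m)})=\sum\pi(\gamma_1t_1)\cdots\pi(\gamma_mt_m)\quad\text{for all }t_1,\dots,t_m\in\mathcal T.$$
If $m!>n^{2m}$, these tensors are linearly dependent. A dependence relation is a nonzero multilinear identity of $D$.

\smallskip
\textbf{Step 2}: every finite-dimensional quotient $D/K$ is semisimple.

The stable ideal $\{b\mid H\tr b\subseteq K\}$ has finite codimension, so we may assume that $K$ is stable. The radical of a finite-dimensional $H$-module algebra is stable \cite{Li}, and it has a stable semisimple complementary subalgebra $D_0$ \cite[Corollary 2.7]{SVO}. Commuting idempotents with nilpotent difference are equal, so $D_0$ contains every central idempotent of $D/K$. Hence it contains $1$ and the image of $H\tr e$, and $D/K=D_0$.

\smallskip
\textbf{Step 3}: $D$ is finite-dimensional.

Since $D$ is a finitely generated PI algebra, its simple modules have bounded finite dimension and its Jacobson radical $J$ is nilpotent \cite[Chapter 6]{Ro}. By Step 2, finite-dimensional $D$-modules have no self-extensions. By Voigt's lemma \cite{Ga}, every orbit in each module variety of $D$ is then open, so each such variety has finitely many orbits. Thus $D$ has finitely many simple modules, and $J$ has finite codimension. An ideal of finite codimension in a finitely generated algebra is finitely generated as a left ideal. So every power of $J$ has finite codimension, and $\dim D<\infty$. By Step 2, $D$ is semisimple.
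\end{proof}

\begin{teo}
If $H$ is a semisimple Hopf algebra in characteristic zero, then $H_{par}$ is finite-dimensional and semisimple.
\end{teo}

\begin{proof}
Apply the dilation theorem \cite[Theorem 4.3]{ABV2} to the regular module $H_{par}$. It gives an $H$-module $N$ and a projection $e\in\End(N)$ that commutes with all the operators $h_1eS(h_2)$. Moreover $eN\cong H_{par}$, with $[h]$ acting as $ehe$. By Proposition \ref{orbit}, applied to the adjoint action, these operators generate a finite-dimensional semisimple algebra $D$. Then $D\#H$ is finite-dimensional and semisimple \cite[Theorem 7.4.2]{Mo}, and so is its image $\Omega$ in $\End(N)$. The algebra $\Omega$ is generated by $H$ and $e$, so its corner $e\Omega e$ is generated by the elements $ehe$. As $H_{par}$ acts faithfully on itself, $H_{par}\cong e\Omega e$.
\end{proof}

The restriction on the characteristic cannot be dropped.

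\begin{ex}
Let $\Bbbk$ be algebraically closed of characteristic $2$, and let $G=SL_2(5)$, with centre $\{1,z\}$. The algebra $\Bbbk G$ is graded by $G/\{1,z\}=A_5$, so it is a module algebra over the semisimple Hopf algebra $H=(\Bbbk A_5)^*$. It has two blocks. Let $e$ be a block idempotent. By Osima's theorem \cite{Na}, $e$ is supported on elements of odd order, so its homogeneous components are multiples of group elements. Its support generates a noncentral normal subgroup, which must be $G$. Hence $\Omega=\Bbbk G\#H$ is generated by $H$ and $e$.

The map $h\mapsto ehe$ is a partial representation \cite[Proposition 3.3]{ABV2}, so $e\Omega e$ is a quotient of $H_{par}$. This quotient contains the nonzero central element $(z-1)e$, whose square is zero. Therefore $H_{par}$ is not semisimple.
\end{ex}

\end{document}
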